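\documentclass{amsart}
\usepackage{a4wide,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Np}{N_{\mathrm{per}}}
\newcommand{\Na}{N_{\mathrm{aper}}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Periodicity of almost all orbits of discretized rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove for every real $\lambda$ with $|\lambda|<2$ that almost all integer sequences $(a_k)_{k\in\Z}$ with $0\le a_{k-1}+\lambda a_k+a_{k+1}<1$, counted up to shift, are periodic. If the associated rotation is irrational, then the initial values $a_0=a_1=a$ give a periodic sequence for a set of integers $a$ of density one. If it is rational, then the sequences of some fixed period have positive lower density. The interval $[0,1)$ may be replaced by any of its translates.
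\end{abstract}

\maketitle

\section{Introduction}

Rounding a planar rotation to a lattice gives a dynamical system which is easy to define, but whose stability is poorly understood. Such systems occur in the study of round-off errors \cite{V94,LHV,RV} and on the boundary of the parameter domain of shift radix systems \cite{ABPT}. In both subjects, the central question is the following.

\begin{conjecture}\cite{ABPT,V06}\label{cj}
Let $-2<\lambda<2$. If a sequence of integers $(a_k)_{k\in\Z}$ satisfies $0\le a_{k-1}+\lambda a_k+a_{k+1}<1$ for all $k$, then it is periodic.
\end{conjecture}

Write $-\lambda=2\cos(\theta\pi)$ with $0<\theta<1$, so that the recurrence approximates the rotation by $\theta\pi$. To include other ways of rounding, we fix $\eta\in\R$ and consider the integer solutions of
\begin{equation}\label{eqmain}
0\le a_{k-1}+\lambda a_k+a_{k+1}+\eta<1\qquad(k\in\Z).
\end{equation}

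Let us recall what is known. The conjecture is trivial for $\lambda=0,\pm1$. Lowenstein, Hatjispyros and Vivaldi~\cite{LHV} proved it for $\lambda=\frac{1-\sqrt5}2$. For the eight quadratic $\lambda$ with rational $\theta$, Kouptsov, Lowenstein and Vivaldi~\cite{KLV} obtained periodicity on a set of full density, and Akiyama, Brunotte, Peth\H{o} and Steiner~\cite{ABPS08} proved the conjecture, after an earlier treatment of the golden mean in~\cite{ABPS06}. These results rest on self inducing structures, and no other parameter has been settled.

For general $\lambda$, the best result is due to Akiyama and Peth\H{o}~\cite{AP}. Identify two solutions of \eqref{eqmain} if they differ by a shift of the index. Among the solutions having $|a_k|,|a_{k+1}|\le R$ for some $k$, let $\Np(R)$ be the number of periodic ones and $\Na(R)$ the number of aperiodic ones. It is shown in~\cite{AP} that $\Np(R)\gg R$, and the trap region used there gives $\Na(R)=O(R)$. Thus a positive proportion of the solutions is periodic. We show that this proportion tends to one, with no restriction on the parameters.

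\begin{theorem}\label{thmmain}
For every $\lambda\in(-2,2)$ and every $\eta\in\R$, we have
$$
\lim_{R\to\infty}\frac{\Np(R)}{\Np(R)+\Na(R)}=1.
$$
\end{theorem}

This is a consequence of two more precise theorems. Implied constants may depend on $\lambda$, $\eta$ and on the number $\delta$ below.

\begin{theorem}\label{thmirr}
Let $\theta$ be irrational.
\begin{enumerate}
\item We have $\Na(R)=o(R)$ and $\Np(R)\gg R$.
\item Let $\delta>0$. For all but $o(R)$ integers $a\in[-R,R]$, the solution of \eqref{eqmain} with $a_0=a_1=a$ is periodic and satisfies
$$
\big|a_k^2+\lambda a_ka_{k+1}+a_{k+1}^2-(2+\lambda)a^2\big|\le\delta a^2\quad\mbox{for all }k\in\Z.
$$
\end{enumerate}
If $\lambda$ is rational, then both terms $o(R)$ can be replaced by $O(R/\sqrt{\log R})$.
\end{theorem}

\begin{theorem}\label{thmrat}
Let $\theta$ be rational. Then $\Na(R)=O(R)$ and $\Np(R)\gg R^2$. Moreover, there is an $m\ge1$ such that the initial values $(a_0,a_1)$ of the solutions with period $m$ have positive lower density in $\Z^2$.
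\end{theorem}

Theorem~\ref{thmirr} covers the two classes of parameters which are regarded as out of reach in~\cite{ABPS08}. Theorem~\ref{thmrat} covers the remaining open class, where $\theta$ is rational and $\lambda$ has degree at least three. In that class, densities of periodic orbits were computed for seven-fold rotations by Lowenstein and Vivaldi~\cite{LV}, and infinitely many orbits of period $p$ were given in~\cite{ABPS06} for $\theta=1-1/p$, $p$ an odd prime.

We do not prove Conjecture~\ref{cj} for any new value of $\lambda$. Note also that Theorem~\ref{thmmain} counts orbits. It does not say that the periodic initial values have density one in $\Z^2$.

The idea of comparing the number of symmetric orbits with the number of orbits that can leave a large ellipse is taken from~\cite{AP}; the use of symmetric orbits goes back to Birkhoff and DeVogelaere~\cite{DV}. In~\cite{AP}, the exits in one step are counted. We count the exits in $n$ steps and gain from cancellation among the rounding errors. Such cancellation is known for rational parameters with prime power denominator \cite{BV,VV} and for nonresonant linear maps~\cite{Vl}, where the errors are independent. For algebraic $\lambda$ they need not be independent, and our main task is to show that they have no drift whenever $\theta$ is irrational. For this we extend the dynamics to a compact group, generalizing the torus and $p$-adic embeddings of \cite{LHV,LV,BV}, and use a variant of Hopf's argument. As in Sinai's method for discontinuous maps (see~\cite{LW}), we exploit that the singularities of the future and of the past are transversal.

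Section~\ref{sectQ} contains the counting lemmas and the case of rational $\lambda$, which serves as a model. The general method is set up in Section~\ref{sectgeneral}. Theorem~\ref{thmirr} is proved in Sections~\ref{sectnonint} and~\ref{sectint}, Theorem~\ref{thmrat} in Sections~\ref{sectrat} and~\ref{sectlast}.

\section{The case $\lambda\in\Q$}\label{sectQ}

Up to and including Lemma~\ref{lemreduce}, the parameter $\lambda\in(-2,2)$ is arbitrary. The solutions of \eqref{eqmain} correspond to the orbits $F^k(z)=(a_k,a_{k+1})$ of the bijection
$$
F:\ \Z^2\to\Z^2,\qquad F(a,b)=(b,-a-\lfloor\lambda b+\eta\rfloor).
$$
An orbit is periodic if and only if it is bounded. The rounding errors along the orbit of $z=(a_0,a_1)$ are
$$
e_k(z)=a_{k-1}+\lambda a_k+a_{k+1}+\eta=\{\lambda a_k+\eta\}.
$$
Put $\zeta=\exp(\theta\pi i)$, $\alpha=(\frac12-\eta)/(2+\lambda)$ and
$$
w(a,b)=(b-\alpha)-\zeta^{-1}(a-\alpha),\qquad r(z)=|w(z)|,\qquad B_R=\{z\in\Z^2:\,r(z)\le R\}.
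$$
We have $r(a,b)=r(b,a)=\sqrt{a^2+\lambda ab+b^2}+O(1)$. Hence the sets $B_R$ can be used instead of squares in our theorems. Since $\zeta+\zeta^{-1}=-\lambda$, we have $w(F(z))=\zeta w(z)+e_1(z)-\frac12$. Therefore $r$ changes by at most $\frac12$ in each step, and
\begin{equation}\label{eqW}
w(F^n(z))=\zeta^n\big(w(z)+W_n(z)\big)\quad\mbox{with}\quad W_n=\sum_{k=1}^n\zeta^{-k}\big(e_k-\tfrac12\big).
\end{equation}

Given $R,\delta>0$, a \emph{crossing} is a sequence $z,F(z),\ldots,F^m(z)$ of distinct points with $z\in B_R$ and $F^m(z)\notin B_{(1+\delta)R}$. Let $M_\delta(R)$ be the maximal number of pairwise disjoint crossings. Every orbit which meets $B_R$ and is not contained in $B_{(1+\delta)R}$ contains a crossing, so there are at most $M_\delta(R)$ such orbits. In particular, this bounds the number of aperiodic orbits meeting $B_R$. We write $x^+=\max(x,0)$.

\begin{lemma}\label{lemflux}
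If $1\le n<\delta R$, then
$$
n(\delta R-n)\,M_\delta(R)\le\sum_{R<r(z)\le(1+\delta)R}\big(|w(z)+W_n(z)|-|w(z)|\big)^+.
$$
In particular, $M_\delta(R)=O(R)$ and $\Na(R)=O(R)$.
\end{lemma}

\begin{proof}
Let $\psi(z)$ be the point of the interval $[R+\frac n2,(1+\delta)R-\frac n2]$ closest to $r(z)$. On a crossing $z_0,\ldots,z_m$, the function $\psi$ takes its minimal value at the first $n$ points and its maximal value at the last $n$ points. Hence
$$
\sum_{j=0}^{m-n}\big(\psi(F^n(z_j))-\psi(z_j)\big)=n(\delta R-n).
$$
If $\psi(F^n(z))-\psi(z)$ is positive, then $R<r(z)\le(1+\delta)R$, and this difference is at most $r(F^n(z))-r(z)$. Now sum over disjoint crossings and use \eqref{eqW}. The last statement follows with $n=1$.
\end{proof}

Call $c\in\frac12\Z$ a \emph{centre} of a solution if $a_{2c-k}=a_k$ for all $k$. Since \eqref{eqmain} is invariant under reversal, $0$ is a centre if and only if $a_{-1}=a_1$, and $\frac12$ is a centre if and only if $a_0=a_1$. In these two cases, we call the point $z=(a_0,a_1)$ \emph{symmetric}. The first part of the next lemma is classical, see \cite{DV,AP}.

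\begin{lemma}\label{lemsym}
Every orbit contains at most two symmetric points. At most $M_\delta(R)$ symmetric points of $B_R$ have an orbit which is not contained in $B_{(1+\delta)R}$.
\end{lemma}

\begin{proof}
If $c\ne c'$ are centres, then $2(c-c')$ is a period. Thus an aperiodic solution has at most one centre, and a solution of minimal period $m$ has at most two centres modulo $m$. This proves the first statement.

Let $z\in B_R$ be symmetric, with orbit not contained in $B=B_{(1+\delta)R}$. Since $r(a,b)=r(b,a)$, the forward orbit of $z$ leaves $B$, and its part up to the first exit is a crossing. Suppose that the crossings of two such points $z\ne z'$ meet. Then we may assume that $z'=F^j(z)$ with $j\ge1$ and $z,F(z),\ldots,F^j(z)\in B$. The solution belonging to $z$ has centres $c\in\{0,\frac12\}$ and $c'\in\{j,j+\frac12\}$. By repeated reflection in $c$ and $c'$, every point of the orbit equals one of $z,\ldots,F^j(z)$, up to exchanging the coordinates. So the orbit lies in $B$, a contradiction.
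\end{proof}

\begin{lemma}\label{lemreduce}
If $M_\delta(R)=o(R)$ for every $\delta>0$, then statements (1) and (2) of Theorem~\ref{thmirr} hold. The same is true with $O(R/\sqrt{\log R})$ in place of $o(R)$ throughout.
\end{lemma}

\begin{proof}
The bound for $\Na(R)$ is clear. Put $\kappa=1+\delta$. Suppose that $\kappa^j<r(a,a)\le\kappa^{j+1}$ and that the orbit of $(a,a)$ leaves the set $\{z:\kappa^{j-1}<r(z)\le\kappa^{j+2}\}$. Then this orbit contains a crossing for $R=\kappa^{j-1}$ or for $R=\kappa^{j+1}$. By Lemma~\ref{lemsym}, there are at most $2M_\delta(\kappa^{j-1})+2M_\delta(\kappa^{j+1})$ such integers $a$. Summation over $j$ gives the required bound for the number of exceptions in $[-R,R]$.

For all other large $|a|$, the orbit is bounded, hence periodic, and $r(F^k(a,a))/r(a,a)$ lies in $[\kappa^{-2},\kappa^2]$ for all $k$. As $\delta$ is arbitrary, we obtain~(2). Finally, (2) and Lemma~\ref{lemsym} give $\Np(R)\gg R$.
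\end{proof}

Now let $\lambda$ be rational. If $\lambda\in\{0,\pm1\}$, then $F$ is an affine map of finite order, and Theorem~\ref{thmrat} is trivial. Otherwise $\theta$ is irrational, and we use the independence of the errors, cf.~\cite{BV,VV}.

\begin{theorem}\label{thmQ}
If $\lambda\in\Q\setminus\Z$, then $M_\delta(R)=O(R/\sqrt{\log R})$. Hence Theorem~\ref{thmirr} holds for these~$\lambda$.
\end{theorem}

\begin{proof}
Let $\lambda=P/Q$ in lowest terms, $Q\ge2$. The class of $z$ modulo $Q^j$ determines that of $F(z)$ modulo $Q^{j-1}$. Thus $a_1,\ldots,a_n$ modulo $Q$ depend only on $z$ modulo $Q^n$.

Replace $a_1$ by $a_1+Q^j$, $j\ge0$, and keep $a_0$. As long as the resulting changes of the $a_k$ are multiples of $Q$, they obey the linear recurrence. So, for $1\le k\le j+1$, the change of $a_k$ is $Q^j$ times a monic integer polynomial of degree $k-1$ in $-\lambda$. Modulo $Q$, the terms $a_1,\ldots,a_j$ are unchanged and $a_{j+1}$ changes by the unit $(-P)^j$. Consequently, if $z$ is chosen uniformly in a square of $Q^n\times Q^n$ lattice points, then $a_1,\ldots,a_n$ are independent and uniform modulo $Q$, and $e_1,\ldots,e_n$ are independent and identically distributed.

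The variance of $W_n$ is therefore at most $n$. Its mean is $O(1)$ because $\zeta\ne1$, so the mean of $|W_n|$ is $O(\sqrt n)$. Take $n=\lfloor\log R/\log Q\rfloor$ and cover $B_{(1+\delta)R}$ by such squares, with $O(R^2)$ points in total. The sum in Lemma~\ref{lemflux} is $O(R^2\sqrt n)$, which gives $M_\delta(R)=O(R/\sqrt n)$.
\end{proof}

\section{General description of the method}\label{sectgeneral}

From now on, $\lambda\notin\Z$. Let $G$ be the compact group dual to $\Z[\lambda]/\Z$, i.e., the group of additive maps $x:\Z[\lambda]\to\R/\Z$ with $x(1)=0$. We equip $G$ and $G^2$ with their Haar probability measures. Define $\iota:\Z\to G$ by $\iota(a)(\xi)=a\xi\bmod1$, and use the same letter for the induced map $\Z^2\to G^2$. No nontrivial character of $G$ is trivial on $\iota(1)$, so $\iota(\Z)$ is dense in $G$.

For $x\in G$, define $e(x)\in[0,1)$ and $\varphi(x)\in G$ by
$$
e(x)=\{x(\lambda)+\eta\},\qquad \varphi(x)(\xi)=x(\lambda\xi)-(e(x)-\eta)\,\xi\bmod1 .
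$$
Then $\varphi(\iota(a))=\iota(\lfloor\lambda a+\eta\rfloor)$. The map
$$
T:\ G^2\to G^2,\qquad T(x,y)=(y,-x-\varphi(y)),
$$
is a measure preserving bijection with $T\iota=\iota F$. For $\omega\in G^2$, write $T^k(\omega)=(x_k,x_{k+1})$, so that
\begin{equation}\label{eqrec}
x_{k-1}+\varphi(x_k)+x_{k+1}=0,
\end{equation}
and put $e_k(\omega)=e(x_k)$. Then $e_k(\iota(z))=e_k(z)$, and \eqref{eqW} defines $W_n$ on $G^2$ as well.

If $\lambda$ is rational, then $x(\lambda)$ takes finitely many values and $e$ is continuous. Otherwise $e$ is uniformly distributed in $[0,1)$, and it is continuous at every $x$ with $e(x)\ne0$. The map $\varphi$ is continuous wherever $e$ is. Since $T$ preserves the measure, all $e_k$ are continuous almost everywhere.

We need the following form of Weyl's theorem. If $g$ is a bounded function on $\C\times G^2$ which has compact support and is continuous almost everywhere, then
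\begin{equation}\label{eqweyl}
\lim_{R\to\infty}\frac1{R^2}\sum_{z\in\Z^2}g\Big(\frac{w(z)}R,\iota(z)\Big)=\frac1{\sin(\theta\pi)}\int_\C\int_{G^2}g .
\end{equation}
Indeed, $w(\Z^2)$ is a translate of the lattice $\Z+\Z\zeta^{-1}$, which has covolume $\sin(\theta\pi)$. By the usual approximation, it suffices to treat the product of a character of $G^2$ and the indicator function of a parallelogram with sides parallel to $1$ and $\zeta^{-1}$. The sum is then a product of two geometric sums, one of which is bounded if the character is nontrivial.

\begin{proposition}\label{propflux}
For every $n\ge1$ and $\delta>0$, we have
$$
\limsup_{R\to\infty}\frac{M_\delta(R)}R\le\frac{2+\delta}{\sin(\theta\pi)}\cdot\frac{\|W_n\|_{L^1(G^2)}}n .
$$
\end{proposition}

\begin{proof}
In the sum of Lemma~\ref{lemflux}, we have $|w+W_n|-|w|=\Re(W_n\bar w/|w|)+O(n^2/R)$. The mean of $(\Re(W\bar v))^+$ over the circle $|v|=1$ is $|W|/\pi$. By \eqref{eqweyl}, the sum equals
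$$
\frac{(2\delta+\delta^2)\|W_n\|_{L^1}}{\sin(\theta\pi)}\,R^2+o(R^2).
$$
Divide by $n(\delta R-n)R$.
\end{proof}

Apply Birkhoff's theorem to the product of $T$ with the rotation by $\zeta^{-1}$. It shows that the \emph{drift}
\begin{equation}\label{eqf}
f=\lim_{n\to\infty}\frac1n\sum_{k=1}^n\zeta^{-k}\big(e_k-\tfrac12\big)=\lim_{n\to\infty}\frac1n\sum_{k=1-n}^{0}\zeta^{-k}\big(e_k-\tfrac12\big)
\end{equation}
exists almost everywhere and in $L^2(G^2)$. The two limits agree, since both are the orthogonal projection of $e_0-\frac12$ on the space of functions $g$ with $g\circ T=\zeta g$. In particular, $|f|\le\frac12$ and
\begin{equation}\label{eqeigen}
f(y,-x-\varphi(y))=\zeta f(x,y)\quad\mbox{almost everywhere}.
\end{equation}
If $f=0$, then $\|W_n\|_{L^1}=o(n)$, and Proposition~\ref{propflux} gives $M_\delta(R)=o(R)$. Let
$$
K=\{v\in G^2:\ f(\omega+v)=f(\omega)\mbox{ for almost all }\omega\},
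$$
which is a closed subgroup of $G^2$. We show that one suitable element of $K$ is enough to force $f=0$.

For $u\in G$, put $\beta=\{u(\lambda)\}$ and define $u^*\in G$ by $u^*(\xi)=u(\lambda\xi)-\beta\xi\bmod1$. Since $e(y+u)=e(y)+\beta-\lfloor e(y)+\beta\rfloor$, we have
\begin{equation}\label{eqcarry}
\varphi(y+u)-\varphi(y)=u^*+\iota\big(\lfloor e(y)+\beta\rfloor\big)\qquad(y\in G).
\end{equation}

\begin{proposition}\label{proprigid}
If $K$ contains an element $(0,u)$ with $u(\lambda)\ne0$, then $f=0$. Consequently, statements (1) and (2) of Theorem~\ref{thmirr} hold.
\end{proposition}

\begin{proof}
Replacing $x$ by $x+u$ in \eqref{eqeigen}, we see that $(u,0)\in K$. For $y\in G$, let $K_y$ be the closed group of translations of $G$ which preserve $f(y,\cdot)\in L^2(G)$. Then $K_{y+u}=K_y$ for almost all $y$. Replacing $y$ by $y+u$ in \eqref{eqeigen}, and using that $(u,0)$ and $(0,u)$ lie in $K$, we get
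$$
f(y,-x-\varphi(y+u))=f(y,-x-\varphi(y))\quad\mbox{almost everywhere}.
$$
Thus $\varphi(y+u)-\varphi(y)\in K_y$ for almost all $y$. By \eqref{eqcarry}, for almost all $y$, the group $K_y$ contains
$$
u^*+\iota(c_j),\quad\mbox{where }c_j=\lfloor e(y+ju)+\beta\rfloor\in\{0,1\},
$$
for all $j\ge0$. We have $c_0+\cdots+c_{n-1}=\lfloor e(y)+n\beta\rfloor$ and $0<\beta<1$, so both values of $c_j$ occur. Hence $\iota(1)\in K_y$, and $K_y=G$.

This means that $f(x,y)=g(x)$ almost everywhere, for some function $g$. Now \eqref{eqeigen} reads $g(y)=\zeta g(x)$. So $g$ is constant, and $g=0$ because $\zeta\ne1$. The last statement follows from Proposition~\ref{propflux} and Lemma~\ref{lemreduce}.
\end{proof}

\section{The case where $\lambda$ is not an algebraic integer}\label{sectnonint}

Here $\lambda$ may be algebraic or transcendental. We construct translations which leave all future errors, or all past errors, unchanged.

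\begin{theorem}\label{thmnonint}
If $\lambda$ is not an algebraic integer, then $f=0$, and Theorem~\ref{thmirr} holds.
\end{theorem}

\begin{proof}
We have $\zeta^{-1}\notin\Z[\zeta]$. Otherwise $\zeta^{-1}$ would be an algebraic integer, and so would be its complex conjugate $\zeta$ and $\lambda=-\zeta-\zeta^{-1}$. Hence there is an additive map $\chi:\Z[\zeta,\zeta^{-1}]\to\R/\Z$ which vanishes on $\Z[\zeta]$ and has $\chi(\zeta^{-1})\ne0$. For $k\ge0$, define $u_k\in G$ by $u_k(\xi)=\chi(\zeta^k\xi)$. For $k\ge1$, we have
$$
u_k(\lambda)=-\chi(\zeta^{k+1}+\zeta^{k-1})=0,\qquad u_k^*=-u_{k-1}-u_{k+1}.
$$
By \eqref{eqcarry}, it follows that
$$
e(y+u_k)=e(y),\qquad \varphi(y+u_k)=\varphi(y)-u_{k-1}-u_{k+1}\qquad(y\in G,\ k\ge1).
$$

Let $(x_k)$ satisfy \eqref{eqrec}. Then $(x_k+u_{k+1})_{k\ge0}$ satisfies \eqref{eqrec} for $k\ge1$, with the same errors $e_k$. The first formula in \eqref{eqf} gives $(u_1,u_2)\in K$. Similarly, $(x_k+u_{1-k})_{k\le1}$ satisfies \eqref{eqrec} for $k\le0$, with the same errors. The second formula gives $(u_1,u_0)\in K$. Therefore $(0,u_2-u_0)\in K$, and $(u_2-u_0)(\lambda)=\chi(\zeta^{-1})\ne0$. Apply Proposition~\ref{proprigid}, and Theorem~\ref{thmQ} for the sharper bound when $\lambda\in\Q$.
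\end{proof}

\section{The case where $\lambda$ is an algebraic integer and $\theta$ is irrational}\label{sectint}

Let $d\ge2$ be the degree of $\lambda$. The algebraic integer $\zeta$ is not a root of unity, so by Kronecker's theorem it has a conjugate off the unit circle. Hence there is an embedding $\sigma:\Q(\lambda)\to\C$ with
$$
\lambda'=\sigma(\lambda)=-\rho-\rho^{-1},\qquad \rho\in\C,\quad 0<|\rho|<1.
$$
In particular, $\lambda'\ne\lambda$. The other conjugates of $\lambda$ will play no role.

Let $E$ be the real vector space of additive maps $x:\Z[\lambda]\to\R$ with $x(1)=0$. It has dimension $d-1$, and reduction modulo $1$ makes it the universal cover of the torus $G$. We regard $f$ and the $e_k$ as periodic functions on $E^2$. Fix a lift $x^\circ\in E$ of $\iota(1)$, and define the linear map $A:E\to E$ by $(Ax)(\xi)=x(\lambda\xi)-x(\lambda)\xi$. Then \eqref{eqrec} lifts to
\begin{equation}\label{eqlift}
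x_{k-1}+Ax_k+x_{k+1}=-\lfloor x_k(\lambda)+\eta\rfloor\,x^\circ .
\end{equation}
For $\omega\in E^2$, let $(L_k(\omega))_{k\in\Z}$ be the solution of the homogeneous recurrence with $(L_0,L_1)=\omega$, and put $\ell_k(\omega)=L_k(\omega)(\lambda)$. Each $\ell_k$ is a linear form on $E^2$. By induction on $|k|$, we have
\begin{equation}\label{eqaffine}
e_k(\omega)=\{\ell_k(\omega)+b_k(\omega)\},
\end{equation}
where $b_k$ takes only finitely many values on each bounded set.

The complex valued additive map $h(\xi)=(\sigma(\xi)-\xi)/(\lambda'-\lambda)$ satisfies $h(1)=0$, $h(\lambda)=1$ and $Ah=\lambda'h$. For $c\in\C$, define vectors of $E^2$ by
$$
s(c)=\big(\Re(ch),\Re(c\rho h)\big),\qquad t(c)=\big(\Re(ch),\Re(c\rho^{-1}h)\big).
$$
Then $L_k(s(c))=\Re(c\rho^kh)$ and $L_k(t(c))=\Re(c\rho^{-k}h)$, hence
\begin{equation}\label{eqell}
\ell_k(s(c))=\Re(c\rho^k),\qquad \ell_k(t(c))=\Re(c\rho^{-k}).
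\end{equation}
We call a set $\{\omega:\ell_k(\omega)=\mathrm{const}\}$ a \emph{hyperplane of index $k$}. Derivatives are taken in the sense of distributions, and measures are complex and locally finite.

\begin{lemma}\label{lemmeasure}
The derivative $\partial_{s(c)}f$ is a measure concentrated on countably many hyperplanes of positive index. The derivative $\partial_{t(c)}f$ is a measure concentrated on countably many hyperplanes of nonpositive index.
\end{lemma}

\begin{proof}
Write $s=s(c)$. For $0<\tau\le1$ and $k\ge1$, let $Y_k(\tau)$ be the set of $\omega$ for which $e_k(\omega)$ has distance at most $\tau|c||\rho|^k$ from $\Z$. Suppose that $\omega$ lies in none of these sets. By induction on $k$, passing from $\omega$ to $\omega+\tau s$ changes $x_k$ by $\tau L_k(s)$ and does not change the right hand side of \eqref{eqlift}, for all $k\ge1$. Thus $e_k(\omega+\tau s)-e_k(\omega)=\tau\Re(c\rho^k)$ tends to $0$. By the first formula in \eqref{eqf},
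$$
\Big|\frac{f(\omega+\tau s)-f(\omega)}\tau\Big|\le\frac1\tau\sum_{k\ge1}\mathbf 1_{Y_k(\tau)}(\omega)\quad\mbox{almost everywhere}.
$$

Let $U\subset E^2$ be bounded and open. Since $e_k$ is uniformly distributed on $G^2$, the volume of $U\cap Y_k(\tau)$ is at most $C\tau|\rho|^k$, with $C$ independent of $k$ and $\tau$. So the difference quotients are bounded in $L^1(U)$, and their limit $\mu=\partial_sf$ is a measure.

Fix $m\ge1$. By \eqref{eqaffine}, there is a finite union $Z_m$ of hyperplanes of indices $1,\ldots,m$, independent of $\tau$, such that $U\cap\bigcup_{k\le m}Y_k(\tau)$ lies within distance $O(\tau)$ of $Z_m$. Using test functions with compact support in $U\setminus Z_m$, we obtain
$$
|\mu|(U\setminus Z_m)\le C\sum_{k>m}|\rho|^k .
$$
Letting $m\to\infty$ proves the first statement. For the second, solve \eqref{eqlift} backwards, using $k\le0$, and apply the second formula in \eqref{eqf}.
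\end{proof}

The next lemma is a form of Hadamard's compatibility condition for jumps.

\begin{lemma}\label{lemjump}
Let $s,t\in E^2$ be such that $\mu=\partial_sf$ and $\nu=\partial_tf$ are measures. If $\ell$ is a nonzero linear form and $H=\{\omega:\ell(\omega)=b\}$, then $\ell(t)\,\mu|_H=\ell(s)\,\nu|_H$.
\end{lemma}

\begin{proof}
Take $g\in C_c^\infty(E^2)$ and $\psi\in C_c^\infty(\R)$ with $\psi'(0)=1$, and put $g_\tau=\tau g\,\psi((\ell-b)/\tau)$. Since $\partial_t\mu=\partial_s\nu$, we have $\int\partial_tg_\tau\,d\mu=\int\partial_sg_\tau\,d\nu$. As $\tau\to0$, the functions $\partial_tg_\tau$ and $\partial_sg_\tau$ converge boundedly to $\ell(t)g\mathbf 1_H$ and $\ell(s)g\mathbf 1_H$, respectively. The claim follows by dominated convergence.
\end{proof}

\begin{theorem}\label{thmint}
If $\lambda$ is an algebraic integer and $\theta$ is irrational, then $f=0$, and Theorem~\ref{thmirr} holds.
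\end{theorem}

\begin{proof}
Let $s=s(c)$ and $t=t(c')$. For $j\le0<k$, consider
$$
\ell_k(t),\qquad \ell_j(s),\qquad \Delta_{jk}=\ell_k(s)\ell_j(t)-\ell_j(s)\ell_k(t)
$$
as real polynomials on the space of pairs $(c,c')\in\C^2$. By \eqref{eqell}, none of them is identically zero; for $\Delta_{jk}$, the choice $c=\rho^{-j}$, $c'=\rho^k$ gives the value $(\Re\rho^{k-j})^2-1<0$. So all of them are nonzero for almost every $(c,c')$. Fix such a pair, and put $\mu=\partial_sf$, $\nu=\partial_tf$.

By Lemma~\ref{lemmeasure}, $\mu$ is concentrated on countably many hyperplanes $H$ of indices $k\ge1$, and $\nu$ on countably many hyperplanes $H'$ of indices $j\le0$. Lemma~\ref{lemjump} gives
\begin{equation}\label{eqtwo}
\ell_k(t)\,\mu=\ell_k(s)\,\nu\ \mbox{ on }H,\qquad \ell_j(t)\,\mu=\ell_j(s)\,\nu\ \mbox{ on }H'.
\end{equation}
As $\ell_k(t)\ne0$, the first relation shows that $\mu$ is concentrated on the intersections $H\cap H'$. There both relations hold, and $\Delta_{jk}\ne0$ forces $\mu$ and $\nu$ to vanish. Hence $\mu=0$. As $\ell_j(s)\ne0$, the second relation now gives $\nu=0$.

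Thus $f$ is invariant under translation by $s(c)$ and by $t(c)$ for almost all $c$, and then for all $c$ because $K$ is closed. So $K$ contains the reduction modulo $1$ of
$$
s(c)-t(c)=\big(0,\Re(c(\rho-\rho^{-1})h)\big).
$$
If $c(\rho-\rho^{-1})=\frac12$, then the second component takes the value $\frac12$ at $\lambda$. Apply Proposition~\ref{proprigid}.
\end{proof}

Theorems~\ref{thmnonint} and~\ref{thmint} together prove Theorem~\ref{thmirr}.

\section{The case where $\theta$ is rational}\label{sectrat}

Now $\zeta$ is a root of unity, and $\lambda$ is an algebraic integer of degree $d\ge2$. All conjugates of $\zeta$ lie on the unit circle, so the argument of Section~\ref{sectint} is not available. Instead we look for one periodic orbit which avoids the discontinuities. Call an orbit \emph{regular} if $e_k\ne0$ for all $k$.

\begin{lemma}\label{lemstable}
If $F$ has a regular periodic orbit, then Theorem~\ref{thmrat} holds.
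\end{lemma}

\begin{proof}
Let $z$ be a point of this orbit, and choose $m\ge1$ with $F^m(z)=z$ and $\zeta^m=1$. By \eqref{eqW}, for every $z'\in\Z^2$,
$$
W_m(z')=w(F^m(z'))-w(z')\in\Z+\Z\zeta^{-1}.
$$
By regularity, $W_m$ is continuous at $\iota(z)$, and it vanishes there. Since the lattice is discrete, we have $W_m(z')=0$, i.e., $F^m(z')=z'$, whenever $\iota(z')$ lies in a certain neighbourhood of $\iota(z)$. By \eqref{eqweyl}, these $z'$ have positive lower density. Each of their orbits has at most $m$ points, so $\Np(R)\gg R^2$. The bound for $\Na(R)$ is in Lemma~\ref{lemflux}.
\end{proof}

For $\eta=0$, the fixed point $(0,0)$ is not regular. We shall find a regular orbit by counting, for which we need a little cancellation in $W_n$.

\begin{lemma}\label{lemindep}
Let $n=2d-2$. Then $e_1,\ldots,e_n$ are independent on $G^2$, and $\|W_n\|_{L^1}\le\sqrt{n/12}$.
\end{lemma}

\begin{proof}
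The coordinates $x_0(\lambda^j),x_1(\lambda^j)$, $1\le j\le d-1$, are independent and uniformly distributed in $\R/\Z$. By \eqref{eqrec},
$$
x_{k+1}(\lambda^j)=-x_{k-1}(\lambda^j)-x_k(\lambda^{j+1})+(e_k-\eta)\lambda^j .
$$
Induction on $k$ shows that, for $j,k\ge1$, the difference $x_k(\lambda^j)-(-1)^{k-1}x_1(\lambda^{j+k-1})$ is a function of the $x_0(\lambda^i),x_1(\lambda^i)$ with $i<j+k-1$. Taking $j=1$, and using the reversal for $e_{1-k}$, we get
$$
(e_{1-k},e_k)\equiv(-1)^{k-1}\big(x_0(\lambda^k),x_1(\lambda^k)\big)+g_k\pmod 1,
$$
where $g_k$ depends only on the coordinates with exponent less than $k$. Hence $e_{2-d},\ldots,e_{d-1}$ are independent and uniformly distributed. As $T$ preserves the measure, so are $e_1,\ldots,e_n$. Thus $\|W_n\|_{L^2}^2=n/12$.
\end{proof}

\begin{proposition}\label{propregular}
The map $F$ has a regular periodic orbit if
\begin{equation}\label{eqcond}
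\Gamma(\theta):=2\sin(\theta\pi)-2\cos(\theta\pi/2)<1-\frac1{\sqrt{6d-6}}\,.
\end{equation}
\end{proposition}

\begin{proof}
First we count the symmetric points in $B_R$, as in~\cite{AP}. We have $r(a,a)=2\sin(\theta\pi/2)\,|a-\alpha|$, so there are $R/\sin(\theta\pi/2)+O(1)$ points $(a,a)$. The symmetric points $(a,b)$ of the other kind are given by $2b=-\lfloor\lambda a+\eta\rfloor$, and they satisfy $r(a,b)=\sin(\theta\pi)|a|+O(1)$. Since $\lambda$ is irrational, $\lfloor\lambda a+\eta\rfloor$ is even for a set of $a$ of density $\frac12$. This gives $R/\sin(\theta\pi)+o(R)$ points. Only finitely many points are of both kinds, so the total is
\begin{equation}\label{eqcount}
\frac{1+2\cos(\theta\pi/2)}{\sin(\theta\pi)}\,R+o(R).
\end{equation}

By Lemma~\ref{lemsym}, Proposition~\ref{propflux} and Lemma~\ref{lemindep}, the number of these points whose orbit is not contained in $B=B_{(1+\delta)R}$ is at most
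\begin{equation}\label{eqescape}
\frac{1+\delta/2}{\sin(\theta\pi)\sqrt{6d-6}}\,R+o(R).
\end{equation}
The orbits of all the others are periodic.

It remains to discard the orbits in $B$ which are not regular. There is at most one integer $a^*$ with $\lambda a^*+\eta\in\Z$. If there is none, all orbits are regular. Otherwise, an irregular orbit meets the line $\{a^*\}\times\Z$, which has at most $2(1+\delta)R+1$ points in $B$. Consider a solution with centre $c$, minimal period $m$ and $a_j=a^*$. Then $a_{2c-j}=a^*$ as well. So its orbit contains two points of the line, unless $2c-j\equiv j\pmod m$. In the latter case $j$ is a centre, hence $2a_{j+1}=-\lfloor\lambda a^*+\eta\rfloor$, and this happens for at most one orbit. As each orbit has at most two symmetric points, at most $2(1+\delta)R+3$ symmetric points belong to irregular orbits contained in $B$.

By \eqref{eqcond}, the sum of this number and \eqref{eqescape} is smaller than \eqref{eqcount} if $\delta$ is small and $R$ is large. So some symmetric point has a regular periodic orbit.
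\end{proof}

\begin{theorem}
Theorem~\ref{thmrat} holds for all rational $\theta\notin\{\frac35,\frac34\}$.
\end{theorem}

\begin{proof}
The case $\lambda\in\Z$ was settled in Section~\ref{sectQ}. In the other cases, we verify \eqref{eqcond}. With $v=\sin(\theta\pi/2)$, we have $\Gamma'(\theta)=\pi(2+v-4v^2)$. Hence $\Gamma$ increases up to the point $\theta_0=0.638\ldots$ where $v=(1+\sqrt{33})/8$, and decreases afterwards. Its maximum is $\Gamma(\theta_0)<0.74$.

If $d\ge4$, then the right hand side of \eqref{eqcond} exceeds $0.76$.

If $d=3$, then it exceeds $0.711$. Here $\theta$ has denominator $7$ or $9$, so $\theta\le\frac47$ or $\theta\ge\frac57$. We have $\Gamma(\frac47)<0.703$ and $\Gamma(\frac57)<0.696$.

If $d=2$, then it exceeds $0.59$. Here $\theta\in\{\frac16,\frac15,\frac14,\frac25,\frac45,\frac56\}$, and we have $\Gamma(\frac25)<0.29$ and $\Gamma(\frac45)<0.56$.
\end{proof}

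\noindent{\em Remarks.}
\begin{itemize}
\item
By \eqref{eqcount} and \eqref{eqescape}, the asymptotic proportion of symmetric points with aperiodic orbit is at most $1/\sqrt{6d-6}$. We do not know whether it is zero for rational $\theta$ with $d\ge3$. This would follow from $f=0$.
\item
Only $O(R)$ orbits of period $m$ meeting $B_R$ contain a symmetric point. For rational $\theta$, Theorem~\ref{thmrat} therefore yields $\gg R^2$ asymmetric periodic orbits meeting $B_R$. The lack of a lower bound for their number was pointed out in~\cite{AP}.
\end{itemize}

\section{The cases $\lambda=\sqrt2=-2\cos\frac{3\pi}4$ and $\lambda=1/\gamma=-2\cos\frac{3\pi}5$}\label{sectlast}

Here $\gamma=\frac{1+\sqrt5}2$. For $\eta=0$, these two cases are contained in \cite{KLV,ABPS08}. To treat all $\eta$, we use the planar map of those papers with an added translation.

Let $\lambda'$ be the conjugate of $\lambda$, i.e., $\lambda'=-\sqrt2$ or $\lambda'=-\gamma$. Put $\kappa=2+\lambda'\in(0,1)$ and $s=\{\kappa\eta\}$. Since $\lambda+\lambda'$ and $\lambda\lambda'$ are integers, the errors $y_k=e_k(z)$ of every orbit satisfy
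\begin{equation}\label{eqplanar}
y_{k-1}+\lambda'y_k+y_{k+1}\equiv s\pmod1 .
\end{equation}

\begin{lemma}\label{lemplanar}
For every $s\in[0,1)$, the congruence \eqref{eqplanar} has a periodic solution with values in the open interval $(0,1)$.
\end{lemma}

\begin{proof}
If $(y_k)$ is a solution for $s$, then $(1-y_k)$ is a solution for $\kappa-s$ modulo $1$. For $0<s<\kappa$, take the constant sequence $s/\kappa$. The sequence which alternates between the two values
$$
\frac{s-1/2}\kappa\pm\frac1{2(2-\lambda')}
$$
is also a solution. It lies in $(0,1)$ if $\frac12+b<s<\frac12+\kappa-b$, where $b=\kappa/(2(2-\lambda'))$.

For $\lambda'=-\sqrt2$, this interval is $(\kappa,1)$. For $s=0$, take the sequence with period $\big(\frac1{\sqrt2},\frac1{\sqrt2},1-\frac1{\sqrt2}\big)$. The value $s=\kappa$ follows by symmetry.

For $\lambda'=-\gamma$, we have $\kappa=1/\gamma^2$, and the interval contains $[0.56,0.82]\supset[1/\gamma,2/\gamma^2]$. For $\kappa<s<1/\gamma$, take the period $(\gamma^2s-1,\,\gamma^2s-1,\,\gamma^2s-1/\gamma)$. By symmetry, this also settles $2/\gamma^2<s<1$. For $s=0$, take the period $(\gamma^2,1,\gamma^2,2\gamma)/(\gamma^2+1)$, and $s=\kappa$ follows by symmetry.
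\end{proof}

\begin{theorem}
Theorem~\ref{thmrat} holds for $\lambda=\sqrt2$ and for $\lambda=1/\gamma$.
\end{theorem}

\begin{proof}
Let $(y_k)$ be as in Lemma~\ref{lemplanar}. All real solutions of $v_{k-1}+\lambda'v_k+v_{k+1}=0$ have period $8$ (for $\lambda'=-\sqrt2$) or $10$ (for $\lambda'=-\gamma$). If $v_0,v_1$ are small, then $(y_k+v_k)$ is therefore a solution of \eqref{eqplanar} in $(0,1)$, with a period $m$ which does not depend on $v_0,v_1$.

A solution of \eqref{eqplanar} in $[0,1)$ is determined by two consecutive terms. Hence $(e_k(z))$ has period $m$ whenever $(\{\lambda a_0+\eta\},\{\lambda a_1+\eta\})$ is sufficiently close to $(y_0,y_1)$. This holds for a set of $z=(a_0,a_1)$ of positive density. Since $a\mapsto\{\lambda a+\eta\}$ is injective, the corresponding sequences $(a_k)$ have period $m$ as well. Thus $\Np(R)\gg R^2$, and $\Na(R)=O(R)$ by Lemma~\ref{lemflux}.
\end{proof}

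This completes the proof of Theorem~\ref{thmrat}, and with it the proof of Theorem~\ref{thmmain}.

\end{document}
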